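\documentclass{amsart}
\usepackage{amsthm,amssymb}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{problem}[thm]{Problem}
\newtheorem{defn}[thm]{Definition}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\Av}{\mathbb{A}_N}

\begin{document}

\title{Arithmetic rigidity of $\times m$ invariant measures}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Measure rigidity, invariant measure, normal number, entropy}
\subjclass[2020]{37A44, 37E10, 37A35, 11K16, 28A80}

\begin{abstract}
Let $\mu$ be ergodic for $T_a(x)=ax\bmod 1$, with $0<\dim\mu<1$. Hochman proved that a diffeomorphism which maps part of $\mu$ non-singularly to $\mu$ has slopes $\pm a^{k/n}$ there, and asked whether $a^{1/n}$ can fail to be an integer. We show that it can always be taken to be an integer. This rests on a normality theorem: for any differentiable $f$, the number $f(x)$ is normal in base $a$ at $\mu$-a.e.\ point where $f'(x)$ is irrational. Two such measures $\mu,\nu$ of completely positive entropy are related by a differentiable map if and only if $T_p\mu=T_q\nu$ for some non-zero integers $p,q$.

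We also show that the entropy-free version of Hochman's theorem is false. There is a non-atomic $T_2$-ergodic measure with $C^1$ symmetries of every positive slope and a $C^\infty$ symmetry of slope $3$. In contrast, an affine map relating two non-atomic singular $T_a$-ergodic measures has rational coefficients, whatever their entropy.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Background}

A singular measure which is invariant under multiplication by an integer is expected to have few smooth symmetries. Our aim is to determine which slopes these symmetries can have, and to what extent they come from the group structure of the circle.

For a non-zero integer $p$ let $T_px=px\bmod 1$, acting on $[0,1)\cong\R/\Z$. An integer $a\ge2$ is fixed throughout, invariant measures are Borel probability measures, and $\lambda$ is Lebesgue measure. We write $f\mu$ for the image of $\mu$ under $f$. A $T_a$-ergodic measure $\mu$ has exact dimension $h(\mu)/\log a$, and this equals $1$ only for $\mu=\lambda$. We say that $\mu$ has \emph{intermediate dimension} if $0<\dim\mu<1$.

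By the theorem of Rudolph \cite{Ru} and Johnson \cite{Jo}, such a measure is not $T_b$-invariant unless $\log b/\log a\in\Q$. Hochman found that this is a local phenomenon. He proved \cite[Theorem 1.1]{H12} that there is an $n=n(\mu)$ such that, if $f$ is a diffeomorphism of $\R$ and the restrictions $(f\mu)|_E$ and $\mu|_E$ are equivalent, then
\begin{equation}\label{eq:hochman}
f'(x)\in\{\pm a^{k/n}:k\in\Z\}\qquad\text{for $\mu$-a.e. }x\in f^{-1}E.
\end{equation}
For maps from $\mu$ to a second ergodic measure the same holds up to an unspecified real factor $t$. Two of the questions raised in \cite{H12} concern us here. The first is whether $a^{1/n}$ can fail to be an integer: can a $T_2$-ergodic measure, say, have a symmetry of slope $\sqrt2$? The second is whether \eqref{eq:hochman} survives in zero entropy, a possibility which Hochman linked to Furstenberg's $\times2,\times3$ conjecture.

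Most later work has dealt with two multiplicatively independent bases. Extending a theorem of Host \cite{Ho}, Hochman and Shmerkin \cite{HS} showed that images of $\mu$ under $C^2$ diffeomorphisms are carried by numbers normal in every base independent of $a$. Shmerkin \cite{Sh} and Wu \cite{Wu} proved Furstenberg's intersection conjecture.

Less is known for a single base. In \cite{H18} Hochman obtained the conclusion $\log|f'|/\log a\in\Q$ for self-maps of various closed invariant sets. He also showed there that if $f'$ is piecewise strictly monotone, then accumulation points of $\frac1N\sum_{k<N}T_a^kf\mu$ have dimension at least $\dim\mu+\varepsilon$. When the digits of $\mu$ are independent, Dayan, Ganguly and Weiss \cite{DGW} proved that $ux+t$ is a.s.\ normal in base $a$ for every irrational $u$; see also Manai \cite{Man}. Their proof concerns a random walk on the circle and uses the independence. As far as we know, \eqref{eq:hochman} has remained the best result for general ergodic measures.

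\subsection{Statement of results}

We need very little regularity. A function $f:A\to\R$ on a Borel set $A\subseteq\R$ is called \emph{differentiable} if at every non-isolated $x\in A$ its difference quotients within $A$ have a finite limit $f'(x)$. Then $f$ is continuous and $f'$ is Borel. The countably many isolated points play no role, since our measures have no atoms. We say that $f$ \emph{carries $\mu$ into $\nu$} if it is differentiable, $f'$ does not vanish, $\mu(A)>0$, and $f(\mu|_A)\ll\nu$. This covers the situation of \eqref{eq:hochman}, with $A=f^{-1}E$.

\begin{thm}\label{thm:slopes}
Let $\mu$ be $T_a$-ergodic of intermediate dimension. There is an integer $b\geq2$, of which $a$ is a power, such that every $f:A\to\R$ carrying $\mu$ into itself satisfies
\[
f'(x)\in\{\pm b^k:k\in\Z\}\qquad\text{for $\mu$-a.e. }x\in A.
\]
If $\nu$ is also $T_a$-ergodic of intermediate dimension, there is a rational number $t$ such that every $f:A\to\R$ carrying $\mu$ into $\nu$ satisfies
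\[
f'(x)\in\{\pm t\,b^k:k\in\Z\}\qquad\text{for $\mu$-a.e. }x\in A.
\]
\end{thm}

This answers the first question, and the list of slopes cannot be shortened. Indeed, if $a$ is a power of $b$, then all the slopes $\pm b^k$ occur for any mixing $T_b$-invariant measure which is symmetric under $x\mapsto-x$.

Irrational slopes are excluded for a reason much stronger than singularity.

\begin{thm}\label{thm:normal}
Let $\mu$ be a $T_a$-invariant measure, almost all of whose ergodic components have positive entropy, and let $f:A\to\R$ be differentiable. Then $f(x)$ is normal in base $a$ for $\mu$-a.e.\ $x\in A$ at which $f'(x)$ is irrational.

In particular, if $f(\mu|_A)\ll\nu$ for some $T_a$-invariant $\nu\perp\lambda$, then $f'(x)\in\Q$ for $\mu$-a.e.\ $x\in A$.
\end{thm}

Thus the result of \cite{DGW} quoted above requires neither independent digits nor an affine map. If $f'$ is piecewise strictly monotone, it follows that $\frac1N\sum_{k<N}T_a^kf\mu\to\lambda$, in place of the dimension gain in \cite{H18}. Without ergodicity, rationality is all that can be said about the slopes: every non-zero rational slope occurs for $\sum_{p\ne0}2^{-|p|-1}T_p\mu$.

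We next ask which pairs of measures can be related at all. A real number $t$ is \emph{deterministic} in base $a$ if every accumulation point of $\frac1N\sum_{k\le N}\delta_{a^kt\bmod1}$ has entropy zero. By Rauzy \cite{Ra}, these are the translations that preserve normality.

\begin{thm}\label{thm:structure}
Let $\mu,\nu$ be $T_a$-ergodic of intermediate dimension.
\begin{enumerate}
\item If $f:A\to\R$ carries $\mu$ into $\nu$, then $f(x)-xf'(x)$ is deterministic for $\mu$-a.e.\ $x\in A$.
\item Suppose that $\mu,\nu$ have completely positive entropy, and let $u\neq0$. There is a map with $f'\equiv u$ carrying $\mu$ into $\nu$ if and only if $u=p/q$ for integers $p,q$, not necessarily coprime, such that $T_p\mu=T_q\nu$.
\end{enumerate}
\end{thm}

Part (2) fails for general ergodic measures, even for $C^\infty$ maps (Proposition \ref{prop:incommensurable}). For affine maps, however, it holds with no assumption on entropy.

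\begin{thm}\label{thm:affine}
Let $\mu,\nu$ be non-atomic $T_a$-ergodic measures other than $\lambda$, and let $f(x)=ux+t$ with $u\ne0$. If $f\mu\not\perp\nu$, then $u$ and $t$ are rational, and $T_p\mu=T_q\nu$ for some integers with $p/q=u$.
\end{thm}

In particular, every irrational rotation moves $\mu$ to a measure singular to it. Compare Host \cite{Ho}, who ruled out conservativity of $\mu$ under rotations by numbers with dense $T_a$-orbit. We also get the following sharpening of \cite[Corollary 1.2]{H12}.

\begin{cor}\label{cor:analytic}
Let $\mu$ and $b$ be as in Theorem \ref{thm:slopes}, and let $g$ be a piecewise analytic map preserving $\mu$. On each interval of analyticity of positive measure, $g(x)=\pm b^kx+r$ with $k\in\Z$ and $r\in\Q$.
\end{cor}

Finally, the second question has a negative answer.

\begin{thm}\label{thm:example}
There is a non-atomic $T_a$-ergodic measure $\mu$ of entropy zero with the following property. For every $u>0$ there are a $C^1$ diffeomorphism $f$ of $\R$ and a set $E$ with $\mu(E)>0$, such that $(f\mu)|_E$ is equivalent to $\mu|_E$ and $f'=u$ on $f^{-1}E$. If $u$ is a ratio of integers coprime to $a$, then $f$ can be taken of class $C^\infty$.
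\end{thm}

For $a=2$ and $u=3$ this shows that the $\times2,\times3$ conjecture, unlike the Rudolph--Johnson theorem, has no counterpart for smooth maps on sets of positive measure.

\subsection{Methods}

The proof of \eqref{eq:hochman} measures $\log|f'|$ against a period of the scenery flow, and this does not distinguish rational slopes from irrational ones. We use a different invariant. It is a function $\Psi_\mu:\R\to[0,1]$ which records how well $\xi a^kx\bmod1$ can be predicted from the digits of $x$ that lie far before the $k$-th. It is upper semicontinuous, and a map of slope $u$ rescales its argument by $u$. The main point is that in positive entropy it vanishes at every irrational $\xi$. Otherwise a long block of digits could be nearly recovered from the digits on either side of it.

The conditional measures from which $\Psi_\mu$ is built, and the use of Maker's theorem to see them along an orbit, come from \cite{H12}. The idea of replacing an orbit by magnified conditional measures is due to Hochman and Shmerkin \cite{HS}, and we use it in the Fourier form of \cite{H22}. For independent digits $\Psi_\mu$ is an infinite product, and its vanishing is a step in the argument of \cite{DGW} as presented in \cite{Man}.

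Theorems \ref{thm:slopes}--\ref{thm:structure} need only classical ergodic theory; in particular we do not use \eqref{eq:hochman}. Theorem \ref{thm:affine} also uses a dimension formula of Jordan and Rapaport \cite{JR}, which rests on \cite{Sh}.

\subsection{Related questions}

By Theorem \ref{thm:affine}, the entropy-free form of \eqref{eq:hochman} for affine maps comes down to an algebraic question, which we do not settle.

\begin{problem}
Let $\mu\ne\lambda$ be non-atomic and $T_a$-ergodic, and suppose $T_p\mu=T_q\mu$. Must $|p/q|$ be a rational power of $a$?
\end{problem}

For $q=1$ this is Furstenberg's conjecture for measures that are ergodic under $T_a$ alone. Theorem \ref{thm:example} also leaves a gap between $C^1$ and $C^\infty$.

\begin{problem}
Can a $C^2$ diffeomorphism carry a non-atomic singular $T_2$-ergodic measure into itself on a set where its slope is $\sqrt2$?
\end{problem}

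\subsection{Organization}

Section \ref{sec:main} introduces $\Psi_\mu$, states the technical results, and deduces Theorems \ref{thm:slopes}--\ref{thm:affine} from them. The technical results are proved in Sections \ref{sec:spectrum} and \ref{sec:projections}. Section \ref{sec:examples} contains the examples. Standard facts about entropy and Pinsker algebras can be found in \cite{Gl}.

\section{Main elements of the proofs}\label{sec:main}

Write $e(t)=\exp(2\pi it)$ and $\widehat\mu(\xi)=\int e(\xi x)\,d\mu(x)$. For a sequence indexed by $k$, put $\Av s_k=\frac1N\sum_{k=1}^Ns_k$.

\subsection{The prediction spectrum}

Let $\Omega=\{0,\dots,a-1\}^\Z$, with the shift $(T\omega)_i=\omega_{i+1}$, and let $X(\omega)=\sum_{i\ge1}\omega_ia^{-i}$. A non-atomic $T_a$-ergodic measure $\mu$ is the law of $X$ under a unique $T$-ergodic measure $\widetilde\mu$. Expectations and norms refer to $\widetilde\mu$. Let $\F_n$ be the $\sigma$-algebra generated by the coordinates $\omega_i$, $i\le n$. Then $\Pi_\mu=\bigcap_n\F_n$ is the Pinsker algebra. For $\xi\in\R$ put
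\[
\varphi_\xi=\varphi^\mu_\xi=\E\big(e(\xi X)\,\big|\,\F_0\big),\qquad \Phi_\mu(\xi)=\|\varphi_\xi\|_2^2 .
\]

\begin{defn}
The \emph{prediction spectrum} of $\mu$ is $\Psi_\mu(\xi)=\lim_{k\to\infty}\Phi_\mu(a^k\xi)$.
\end{defn}

To see that the limit exists, let $V_k=\sum_{i=0}^{k-1}a^i\omega_{-i}$ and consider the closed subspaces
\[
W_k(\xi)=\{g\in L^2(\widetilde\mu):e(\xi V_k)g\text{ is $\F_{-k}$-measurable}\},\qquad W(\xi)=\bigcap_{k\ge0}W_k(\xi).
\]
They decrease with $k$, because $V_{k+1}-V_k$ is $\F_{-k}$-measurable. Since $V_k+X=a^kX\circ T^{-k}$, the orthogonal projection of $e(\xi X)$ to $W_k(\xi)$ is
\begin{equation}\label{eq:projection}
e(-\xi V_k)\,\E\big(e(\xi(V_k+X))\,\big|\,\F_{-k}\big)=e(-\xi V_k)\cdot\varphi_{a^k\xi}\circ T^{-k}.
\end{equation}
Its squared norm is $\Phi_\mu(a^k\xi)$. Hence this sequence decreases, and $\Psi_\mu(\xi)$ is the squared norm of the projection of $e(\xi X)$ to $W(\xi)$.

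\begin{lem}\label{lem:basic}
The function $\Psi_\mu$ is upper semicontinuous and satisfies $\Psi_\mu(a\xi)=\Psi_\mu(-\xi)=\Psi_\mu(\xi)$. For $m\in\Z$,
\[
\Psi_\mu(m)=\|\E(e(mX)\,|\,\Pi_\mu)\|_2^2\ge|\widehat\mu(m)|^2 .
\]
\end{lem}

\begin{proof}
The function $\Phi_\mu$ is continuous and even, and $\Psi_\mu$ is the decreasing limit of $\Phi_\mu(a^k\,\cdot)$. This gives the first sentence. For $m\in\Z$ we have $e(mV_k)=1$, so $W(m)=L^2(\Pi_\mu)$.
\end{proof}

\begin{thm}\label{thm:vanishing}
If $h(\mu)>0$ and $\xi$ is irrational, then $W(\xi)=\{0\}$. In particular $\Psi_\mu(\xi)=0$.
\end{thm}

\subsection{The effect of differentiable maps}

The prediction spectrum controls Weyl sums.

\begin{prop}\label{prop:weyl}
Let $\mu$ be non-atomic and $T_a$-ergodic, and let $f:A\to\R$ be differentiable. For $\mu$-a.e.\ $x\in A$ and all $m\in\Z$,
\[
\limsup_{N\to\infty}\big|\Av e(ma^kf(x))\big|^2\le\Psi_\mu(mf'(x)).
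\]
\end{prop}

It also obeys a simple transformation law.

\begin{prop}\label{prop:law}
Let $\mu,\nu$ be $T_a$-ergodic of intermediate dimension, and let $f:A\to\R$ carry $\mu$ into $\nu$. For $\mu$-a.e.\ $x\in A$, the number $u=f'(x)$ is rational and
\[
\Psi_\nu(\xi)=\Psi_\mu(u\xi)\qquad\text{for all }\xi\in\R.
\]
\end{prop}

The proof uses the Cauchy--Schwarz inequality, and the case of equality gives more. Given $x,y\in[0,1)$, extend their digit sequences by zeros to points $\omega,\omega'\in\Omega$. We say that $(x,y)$ \emph{generates} a measure $\rho$ on $\Omega\times\Omega$ if $\rho$ is an accumulation point of $\Av\delta_{(T^k\omega,T^k\omega')}$. Let $X,Y$ denote the function $X$ applied to the first and second coordinates.

\begin{prop}\label{prop:equality}
In the setting of Proposition \ref{prop:law}, the following holds for $\mu$-a.e.\ $x\in A$. Write $f'(x)=p/q$, and let $m\ne0$ be an integer with $\widehat\mu(mp)\ne0$. Then every $\rho$ generated by $(x,f(x))$ is a joining of $\widetilde\mu$ and $\widetilde\nu$, and $e(m(qY-pX))$ is measurable with respect to $\Pi_\mu\vee\Pi_\nu$ modulo $\rho$.
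\end{prop}

\subsection{Irrational projections}

For affine maps we need one more ingredient. Let $\xi$ be irrational, and set
\[
D=\{k+l\xi:k,l\in\{0,\dots,a-1\}\},\qquad \pi(d)=\sum_{i\ge1}d_ia^{-i}\quad(d\in D^\N).
\]
A point of $D^\N$ is a pair of digit sequences. If these represent $x$ and $y$, then $\pi$ sends the point to $x+\xi y$.

\begin{prop}\label{prop:projection}
Let $0\le h<\log a$. Let $P_0,P_1$ be shift-invariant measures on $D^\N$, almost all of whose ergodic components have entropy $h$. If $P_0\perp P_1$, then $\pi P_0\perp\pi P_1$.
\end{prop}

\subsection{Proof of the main results}

\begin{proof}[Proof of Theorem \ref{thm:slopes}]
Let $\Gamma$ be the multiplicative group of those $u\ne0$ for which $\Psi_\mu(u\,\cdot)=\Psi_\mu$. It contains $-1$ and $a$. As $\mu\ne\lambda$, Lemma \ref{lem:basic} gives an integer $m\ne0$ with $\delta=\Psi_\mu(m)>0$. The set $\{\Psi_\mu\ge\delta\}$ is closed and contains $m\Gamma$, and by Theorem \ref{thm:vanishing} it lies in $\Q$. Hence $\Gamma\cap(0,\infty)$ consists of rational numbers and is not dense in $(0,\infty)$. It is therefore cyclic. Its generator $b>1$ is a rational root of $a$, hence an integer.

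For $\nu=\mu$, Proposition \ref{prop:law} says that $f'(x)\in\Gamma$ a.e. In general, the numbers $u\neq0$ with $\Psi_\nu=\Psi_\mu(u\,\cdot)$ lie in a single coset of $\Gamma$. If some map carries $\mu$ into $\nu$, this coset contains a rational number $t$, and Proposition \ref{prop:law} gives the second statement. Otherwise that statement is vacuous.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:normal}]
The set of $x\in A$ at which $f'(x)$ is irrational and $f(x)$ is not normal is Borel, so we may assume that $\mu$ is ergodic. The first statement then follows from Proposition \ref{prop:weyl}, Theorem \ref{thm:vanishing} and Weyl's criterion. If $\nu\perp\lambda$ is invariant, then $\lambda$ has weight zero in its ergodic decomposition, so $\nu$-a.e.\ point is not normal. This gives the second statement.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:structure}]
Take $x,p,q$ as in Proposition \ref{prop:equality}. A suitable $m$ exists, because $T_p\mu$ has the same dimension as $\mu$ and so differs from $\lambda$. Let $t=f(x)-xf'(x)$, and let $\tau$ be an accumulation point of $\Av\delta_{a^kt\bmod1}$. Passing to a further subsequence, we find that $T_{mq}\tau$ is the law of $Z=m(qY-pX)\bmod1$ under some $\rho$ generated by $(x,f(x))$. The factor $\Pi_\mu\vee\Pi_\nu$ has entropy zero, hence so does $T_{mq}\tau$. Since $T_{mq}$ is finite-to-one, $h(\tau)=0$. This proves (1).

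Under the hypothesis of (2), $\Pi_\mu\vee\Pi_\nu$ is trivial, so $Z$ is constant. Its law is $T_a$-invariant, so $(a-1)Z=0$ in $\R/\Z$. Thus $T_{np}\mu=T_{nq}\nu$ with $n=(a-1)m$.

Conversely, suppose $T_p\mu=T_q\nu$. Each side is a finite sum of affine images of pieces of $\mu$ or $\nu$, and some term on the left is not singular to some term on the right. So $f\mu\not\perp\nu$ for a map $f(x)=(px+l)/q$ with $l\in\Z$, and a restriction of $f$ carries $\mu$ into $\nu$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:affine}]
Since $f\mu\not\perp\nu$, the two measures have the same dimension, hence the same entropy $h<\log a$.

We first show that $u\in\Q$. For $h>0$ this follows from Theorem \ref{thm:normal}. Suppose that $h=0$ and $u\notin\Q$. Let $\mu',\nu'$ be the images of $\mu\times\mu$ and $\nu\times\nu$ under subtraction modulo $1$. They are invariant, non-atomic and of entropy zero. Choose $0\ne\sigma\le\mu$ with $f\sigma\le\nu$, and let $\sigma'$ be the image of $\sigma\times\sigma$ under $(x,x')\mapsto|x-x'|$. Then $\sigma'\le2\mu'$, and the dilate of $\sigma'$ by $|u|$ is at most $2\nu'$. So the dilate of $\mu'$ by $|u|$ is not singular to $\nu'$. This contradicts Proposition \ref{prop:projection} with $\xi=|u|$, applied to the digit distributions $P_0$ of $\nu'\times\delta_0$ and $P_1$ of $\delta_0\times\mu'$.

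Now write $u=p/q$. Applying $T_q$, we see that the rotation of $T_p\mu$ by $qt$ is not singular to $T_q\nu$. Hence for some real $\xi\equiv qt\pmod1$, the translate of $T_p\mu$ by $\xi$ in $\R$ is not singular to $T_q\nu$. Both $T_p\mu$ and $T_q\nu$ are ergodic of entropy $h$. If $\xi$ were irrational, this would contradict Proposition \ref{prop:projection}, applied to the digit distributions of $T_q\nu\times\delta_0$ and $T_p\mu\times\delta_1$. Here $1$ is represented by the constant sequence $a-1$.

So $t\in\Q$. Multiplying $p$ and $q$ by a common factor, we may assume $qt\in\Z$. Then the ergodic measures $T_p\mu$ and $T_q\nu$ are not singular, so they are equal.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:analytic}]
On such an interval $g$ is not constant, as $\mu$ has no atoms. So $g'$ has only countably many zeros, and off them $g$ carries $\mu$ into itself. By Theorem \ref{thm:slopes}, $g'$ takes one value $\pm b^k$ on an uncountable set, and is therefore constant. Theorem \ref{thm:affine} shows that $r\in\Q$.
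\end{proof}

\section{Properties of the prediction spectrum}\label{sec:spectrum}

\subsection{Vanishing at irrational frequencies}

Irrationality enters through the following fact. If $\xi\notin\Q$, there are infinitely many $n$ such that
\begin{equation}\label{eq:dioph}
\operatorname{dist}(l\xi,\Z)>a^{-n-2}\qquad\text{for all integers }0<|l|<a^n.
\end{equation}
Indeed, if $q$ is the denominator of a convergent of $\xi$, then $\operatorname{dist}(l\xi,\Z)>1/(2q)$ for $0<|l|<q$. Take $n$ with $a^n\le q<a^{n+1}$.

\begin{proof}[Proof of Theorem \ref{thm:vanishing}]
Suppose that $\xi$ is irrational and $0\ne g\in W(\xi)$. Fix $\eta>0$ and $R\in\N$. We shall prove that
\begin{equation}\label{eq:goal}
h(\mu)\le\frac{\log4}{R}+2\eta\log a .
\end{equation}
As $\eta$ and $R$ are arbitrary, this contradicts $h(\mu)>0$.

\emph{Step 1: enlarging the support of $g$.} The function $|g|$ is $\F_{-k}$-measurable for every $k$, hence $\Pi_\mu$-measurable. Dividing by it where it is non-zero, we may assume $|g|=1_B$, where $B\in\Pi_\mu$ has positive measure.

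Clearly $g^a\in W(a\xi)$. The function $g_1=e(\xi\omega_1)\,g\circ T$ also lies in $W(a\xi)$. Indeed $V_{k+1}\circ T=\omega_1+aV_k$, so
\[
e(a\xi V_k)\,g_1=\big(e(\xi V_{k+1})\,g\big)\circ T,
\]
which is $\F_{-k}$-measurable. Therefore $g^a+1_{\Omega\setminus B}\,g_1\in W(a\xi)$, and its modulus is the indicator of $B\cup T^{-1}B$. We repeat this and use ergodicity. After replacing $\xi$ by some $a^K\xi$, which is still irrational, we may assume $\widetilde\mu(B)>1-\eta$.

Since $g$ is $\F_0$-measurable, there are $w\in\N$ and a function $\gamma$ of $\omega_{-w+1},\dots,\omega_0$, with $|\gamma|=1$, such that
\[
B'=\{\omega\in B:|g(\omega)-\gamma(\omega)|\le a^{-R}\}
\]
has measure greater than $1-2\eta$.

\emph{Step 2: recovering a block from its surroundings.} Let
\[
N_k=V_k\circ T^k=\sum_{i=1}^k\omega_ia^{k-i}.
\]
By the definition of $W(\xi)$, the function $\beta_k=e(\xi N_k)\,g\circ T^k$ is $\F_0$-measurable. Fix a large $n$, and let $\mathcal G_n$ be generated by $\F_0$ and $\omega_{n+1},\dots,\omega_{2n}$. Let $w\le j\le n$. Since $N_{n+j}=a^jN_n+N_j\circ T^n$, on the set $T^{-(n+j)}B'$ we have
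\[
\Big|e(a^j\xi N_n)-\beta_{n+j}\cdot\overline{\gamma\circ T^{n+j}}\cdot e(-\xi N_j\circ T^n)\Big|\le a^{-R}.
\]
The subtracted term is $\mathcal G_n$-measurable, because $\gamma\circ T^{n+j}$ and $N_j\circ T^n$ depend only on $\omega_{n+1},\dots,\omega_{n+j}$. On this set, therefore, $a^j\xi N_n\bmod1$ lies in an arc of length at most $a^{-R}/2$ determined by $\mathcal G_n$.

Let $\zeta_1,\zeta_2,\dots$ be the base-$a$ digits of $\xi N_n\bmod1$. Given $\mathcal G_n$ and the event $T^{-(n+j)}B'$, the word $\zeta_{j+1}\dots\zeta_{j+R}$ has at most two possible values. Conditioning also on whether this event occurs, we get
\[
H(\zeta_{j+1},\dots,\zeta_{j+R}\,|\,\mathcal G_n)\le\log2+\log2+2\eta R\log a .
\]
Sum this over $j=w,w+R,w+2R,\dots$ up to $n$. These words contain all but at most $w+2$ of the first $n+2$ digits, so
\begin{equation}\label{eq:upper}
H(\zeta_1,\dots,\zeta_{n+2}\,|\,\mathcal G_n)\le n\Big(\frac{\log4}{R}+2\eta\log a\Big)+O(1)\qquad(n\to\infty).
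\end{equation}

\emph{Step 3: comparison with the entropy.} Let $n$ satisfy \eqref{eq:dioph}. Then $\zeta_1,\dots,\zeta_{n+2}$ determine the integer $N_n\in[0,a^n)$, and hence $\omega_1,\dots,\omega_n$. So the left side of \eqref{eq:upper} is at least
\begin{align*}
H(\omega_1,\dots,\omega_n\,|\,\mathcal G_n)&=H(\omega_1,\dots,\omega_{2n}\,|\,\F_0)-H(\omega_{n+1},\dots,\omega_{2n}\,|\,\F_0)\\
&\ge2n\,h(\mu)-H(\omega_1,\dots,\omega_n)=n\,h(\mu)-o(n).
\end{align*}
Letting $n\to\infty$ through such values gives \eqref{eq:goal}.
\end{proof}

\subsection{Averages along typical orbits}

Let $\mathcal D_k$ be the partition of $\R$ into the intervals $[la^{-k},(l+1)a^{-k})$, and let $\mathcal D_k(x)$ be the interval containing $x$. Let $\mu_{x,k}$ be the image under $T_a^k$ of the normalized restriction of $\mu$ to $\mathcal D_k(x)$. We set $\mu_{x,k}=0$ if this interval is null. A sequence of functions $(S_k)$ is \emph{adapted} if $|S_k|\le1$ and $S_k$ is constant on the intervals of $\mathcal D_k$. Finally, let
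\[
\varphi_{\xi,w}=\E\big(e(\xi X)\,\big|\,\omega_{-w+1},\dots,\omega_0\big),
\]
taken to be $0$ on null cylinders. This is a continuous function on $\Omega$, and $\varphi_{\xi,w}\to\varphi_\xi$ a.e.\ as $w\to\infty$.

\begin{lem}\label{lem:averages}
Let $\mu$ be non-atomic and $T_a$-ergodic, and fix countably many adapted sequences. For $\mu$-a.e.\ $x$, with digit sequence $\omega$, the following hold for all $\xi\in\R$, all $w\in\N$, and each of the given sequences $(S_k)$:
\begin{enumerate}
\item $\Av|\widehat\mu_{x,k}(\xi)|^2\to\Phi_\mu(\xi)$;
\item $\Av|\widehat\mu_{x,k}(\xi)-\varphi_{\xi,w}(T^k\omega)|\to\|\varphi_\xi-\varphi_{\xi,w}\|_1$;
\item $\Av S_k(x)\big(e(\xi T_a^kx)-\widehat\mu_{x,k}(\xi)\big)\to0$.
\end{enumerate}
\end{lem}

\begin{proof}
All the expressions are Lipschitz in $\xi$, uniformly in $N$ and $x$. It therefore suffices to treat one $\xi$ at a time.

Maker's theorem \cite{Mak} says that in an ergodic system, if $F_k\to F$ a.e.\ and boundedly, then $\Av F_k\circ T^k\to\E F$ a.e. We have $\widehat\mu_{x,k}(\xi)=\varphi_{\xi,k}(T^k\omega)$. So (1) and (2) follow by taking $F_k=|\varphi_{\xi,k}|^2$ and $F_k=|\varphi_{\xi,k}-\varphi_{\xi,w}|$.

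Let $U_k$ be the $k$-th term in (3). Then $|U_k|\le2$, and $U_k$ has $\mu$-integral zero on each interval of $\mathcal D_k$. For $l>k$, the function $U_k$ varies by at most $2\pi|\xi|a^{k-l}$ on each interval of $\mathcal D_l$. Hence $|\int U_k\overline{U_l}\,d\mu|\le4\pi|\xi|a^{k-l}$, and $\int|\Av U_k|^2d\mu=O(1/N)$. It follows that $\Av U_k\to0$ a.e.\ as $N$ runs through the squares. Since the terms are bounded, the same holds along all $N$.
\end{proof}

\subsection{Linearization and Weyl sums}

Let $f:A\to\R$ be differentiable, with $A\subseteq[0,1)$. In each interval of $\mathcal D_k$ that meets $A$, choose a point of $A$. For $x\in A$ let $x^{(k)}$ be the point chosen in $\mathcal D_k(x)$. Write
\[
u=f'(x),\qquad y=f(x),\qquad y^{(k)}=f(x^{(k)}),
\]
and for $r\in\Q$ put
\[
c_k=a^ky-u\,T_a^kx,\qquad c_k^r=a^ky^{(k)}-r\,T_a^kx^{(k)}.
\]
The number $c_k^r$ depends only on $\mathcal D_k(x)$. Since $a^k(x-x^{(k)})=T_a^kx-T_a^kx^{(k)}$, differentiability at $x$ gives, as $k\to\infty$,
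\begin{equation}\label{eq:linear}
|c_k-c_k^r|\le|u-r|+o(1),\qquad a^k|y-y^{(k)}|\le|u|+o(1).
\end{equation}
In the adapted sequences below, the value on intervals that miss $A$ is $0$.

\begin{proof}[Proof of Proposition \ref{prop:weyl}]
Let $L\ge0$ and $\xi=ma^L$. Then
\[
e(ma^{k+L}y)=e(\xi c_k)\,e(\xi u\,T_a^kx).
\]
Apply Lemma \ref{lem:averages}(3) to the countably many adapted sequences $e(\xi c_k^r)$, at the frequency $\xi u$. This frequency depends on $x$, which the lemma allows. Letting $r\to u$ and using \eqref{eq:linear}, we get for a.e.\ $x\in A$
\[
\Av e(ma^{k+L}y)-\Av e(\xi c_k)\,\widehat\mu_{x,k}(\xi u)\to0 .
\]
By Cauchy--Schwarz and Lemma \ref{lem:averages}(1), $\limsup_N|\Av e(ma^ky)|^2\le\Phi_\mu(a^Lmu)$. Now let $L\to\infty$.
\end{proof}

\subsection{The transformation law}

The idea is that a prediction made from the digits of $f(x)$ can also be made, a little later, from the digits of $x$.

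\begin{proof}[Proof of Proposition \ref{prop:law}]
Since $f(\mu|_A)\ll\nu$, any property of $\nu$-a.e.\ point holds at $y=f(x)$ for $\mu$-a.e.\ $x\in A$. Fix $\xi\in\Q$ and integers $K,L\ge0$. For $k>K$ put
\[
G_k=\widehat\nu_{y,k-K}(a^{K+L}\xi),\qquad
s_k=\overline{G_k}\;e\big(a^L\xi\,(c_k-a^K\lfloor a^{k-K}y\rfloor)\big),
\]
and let both be $0$ for $k\le K$. We have
\[
a^K\,T_a^{k-K}y=c_k-a^K\lfloor a^{k-K}y\rfloor+u\,T_a^kx .
\]
So parts (1) and (3) of Lemma \ref{lem:averages}, applied to $\nu$ at $y$, give
\begin{equation}\label{eq:nu-side}
\Av s_k\,e(a^L\xi u\,T_a^kx)=\Av\overline{G_k}\,e(a^{K+L}\xi\,T_a^{k-K}y)\longrightarrow\Phi_\nu(a^{K+L}\xi).
\end{equation}

For $r\in\Q$ define $s_k^r$ like $s_k$, with $y^{(k)}$ in place of $y$ and $c_k^r$ in place of $c_k$. As functions of $x$ these form adapted sequences, and there are countably many of them. By \eqref{eq:linear}, for large $k$ the points $y$ and $y^{(k)}$ lie in the same interval of $\mathcal D_{k-K}$, unless $T_a^{k-K}y$ belongs to
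\[
I_K=\{z\in[0,1):\operatorname{dist}(z,\Z)\le(|u|+1)a^{-K}\}.
\]
Since $y$ is generic for $\nu$, these exceptional $k$ have upper density at most $\nu(I_K)$. For the other $k$ we have $|s_k-s_k^r|\le2\pi a^L|\xi|\,|u-r|+o(1)$. Apply Lemma \ref{lem:averages}(3) to $\mu$ and $(s_k^r)$, let $r\to u$, and use \eqref{eq:nu-side}. The result is
\begin{equation}\label{eq:star}
\limsup_{N\to\infty}\Big|\Av s_k\,\widehat\mu_{x,k}(a^L\xi u)-\Phi_\nu(a^{K+L}\xi)\Big|\le4\nu(I_K).
\end{equation}
As $|s_k|=|G_k|$, Cauchy--Schwarz and Lemma \ref{lem:averages}(1) give
\[
\Phi_\nu(a^{K+L}\xi)\le\Phi_\nu(a^{K+L}\xi)^{1/2}\,\Phi_\mu(a^Lu\xi)^{1/2}+4\nu(I_K).
\]
Let $K\to\infty$, so that $\nu(I_K)\to0$, and then let $L\to\infty$. We obtain, for a.e.\ $x\in A$,
\begin{equation}\label{eq:one-sided}
\Psi_\nu(\xi)\le\Psi_\mu(u\xi)\qquad\text{for all }\xi\in\Q.
\end{equation}
Since $\nu\ne\lambda$, the left side is positive for some integer $\xi\ne0$. So $u\in\Q$ by Theorem \ref{thm:vanishing}.

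For the reverse inequality we invert $f$. Since $f'\ne0$, any compact $A'\subseteq A$ is the union over $i\in\N$ of the closed sets
\[
\{x\in A':|f(x')-f(x)|\ge|x'-x|/i\ \text{ for all }x'\in A'\text{ with }|x'-x|<1/i\}.
\]
Hence, up to a null set, $A$ is a countable union of compact sets $C$ on which $f$ is injective. The inverse of $f|_C$ is differentiable, with derivative $1/f'(x)$ at $f(x)$. The measure $f(\mu|_C)$ is equivalent to $\nu|_E$ for some Borel $E\subseteq f(C)$, and if $\mu(C)>0$ the inverse, restricted to $E$, carries $\nu$ into $\mu$. Now \eqref{eq:one-sided} for the inverse gives $\Psi_\mu(\xi)\le\Psi_\nu(\xi/u)$ for a.e.\ $x\in C$ and all $\xi\in\Q$.

As $u$ is rational, $\Psi_\nu(\xi)=\Psi_\mu(u\xi)$ for rational $\xi$. For irrational $\xi$ both sides vanish.
\end{proof}

\subsection{The case of equality}

\begin{proof}[Proof of Proposition \ref{prop:equality}]
For a.e.\ $x\in A$ the digit sequences of $x$ and $y=f(x)$ are generic for $\widetilde\mu$ and $\widetilde\nu$, so $\rho$ is a joining. We write $T$ also for the diagonal shift. Put $\chi=e(m(qY-pX))$. This function is continuous on $\Omega\times\Omega$, and $\chi\circ T=\chi^a$.

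Take $\xi=mq$ in \eqref{eq:star}. Then $\xi u=mp$, and since $\xi$ is an integer,
\[
s_k=\overline{G_k}\;e\big(ma^{k+L}(qy-px)\big).
\]
By Lemma \ref{lem:averages}(2) we may replace $\widehat\mu_{x,k}$ and $\widehat\nu_{y,k-K}$ in \eqref{eq:star} by continuous functions of $w$ digits, with an error that tends to $0$ as $w\to\infty$. Pass to the limit along the subsequence defining $\rho$, and then let $w\to\infty$. This gives
\[
\Big|\int\overline{\varphi^\nu_{a^{K+L}mq}\circ T^{-K}}\cdot(\chi\circ T^L)\cdot\varphi^\mu_{a^Lmp}\,d\rho-\Phi_\nu(a^{K+L}mq)\Big|\le4\nu(I_K),
\]
where $\varphi^\mu$ and $\varphi^\nu$ are evaluated at the first and second coordinates respectively.

Compose the integrand with $T^{-L}$. By \eqref{eq:projection}, as $l\to\infty$ we have in $L^2$
\[
\varphi^\mu_{a^lmp}\circ T^{-l}\to M=\E(e(mpX)\,|\,\Pi_\mu),\qquad
\varphi^\nu_{a^lmq}\circ T^{-l}\to M'=\E(e(mqY)\,|\,\Pi_\nu).
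\]
So letting $K\to\infty$ and then $L\to\infty$ yields $\int\overline{M'}\chi M\,d\rho=\|M'\|_2^2$. By Lemma \ref{lem:basic} and Proposition \ref{prop:law}, $\|M\|_2=\|M'\|_2$. Hence $M'=\chi M$ a.e.

Let $B=\{M\ne0\}\in\Pi_\mu$. It has positive measure, since $\E M=\widehat\mu(mp)\neq0$. We have shown that $\chi1_B$ is measurable for the invariant $\sigma$-algebra $\Pi_\mu\vee\Pi_\nu$. Then so is
\[
\chi1_{T^jB}=\big((\chi1_B)\circ T^{-j}\big)^{a^j}\qquad(j\ge0).
\]
By ergodicity of $\widetilde\mu$, the union of the sets $T^jB$ has full measure.
\end{proof}

\section{Singularity of irrational projections}\label{sec:projections}

We use the following special case of the main theorem of \cite{JR}.

\begin{thm}[Jordan--Rapaport]\label{thm:JR}
Let $D\subseteq\R$ be finite and $\pi(d)=\sum_{i\ge1}d_ia^{-i}$. Suppose there is a $c>0$ such that, for infinitely many $n$, the sums $\sum_{i=1}^nd_ia^{-i}$ associated with distinct words in $D^n$ differ by at least $c^n$. Then for every ergodic shift-invariant measure $Q$ on $D^\N$,
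\[
\dim\pi Q=\min\{1,h(Q)/\log a\}.
\]
\end{thm}

The set $D$ of Proposition \ref{prop:projection} satisfies the hypothesis. The difference of two such sums is $a^{-n}(k+l\xi)$, where $(k,l)\in\Z^2\setminus\{0\}$ and $|l|<a^n$. For $n$ as in \eqref{eq:dioph}, its modulus is at least $a^{-2n-2}$.

\begin{proof}[Proof of Proposition \ref{prop:projection}]
Let $P=\frac12(P_0+P_1)$ and $\tau=\pi P$. Under $P$, put $X_n=\pi(d_{n+1},d_{n+2},\dots)$. Each $X_n$ has law $\tau$, and $X_{n-1}=(d_n+X_n)/a$. By the Shannon--McMillan--Breiman theorem, the upper local dimension of $\tau$ is a.e.\ at most $h/\log a$. So $\tau$ is carried by a Borel set of Hausdorff dimension at most $h/\log a<1$.

We claim that
\begin{equation}\label{eq:markov}
H(d_1\,|\,X_1)\le h .
\end{equation}
Consider the Markov chain which, from the state $x$, chooses $d\in D$ with probability $P(d_1=d\,|\,X_1=x)$ and moves to $(d+x)/a$. The measure $\tau$ is stationary for it. Take the two-sided stationary chain, with time indexed in decreasing order, so that $X^*_{n-1}=(d_n^*+X_n^*)/a$. The states are bounded, so $X_n^*=\pi(d^*_{n+1},d^*_{n+2},\dots)$. The law $P^*$ of $(d_n^*)_{n\ge1}$ is therefore shift-invariant with $\pi P^*=\tau$. By the Markov property,
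\[
h(P^*)=H(d_1^*\,|\,d_2^*,d_3^*,\dots)=H(d_1^*\,|\,X_1^*)=H(d_1\,|\,X_1).
\]
For a.e.\ ergodic component $Q$ of $P^*$, the measure $\pi Q$ is carried by the Borel set above. So $h(Q)\le h$ by Theorem \ref{thm:JR}. Integrating over $Q$ proves \eqref{eq:markov}.

Let $\epsilon$ be the indicator of a set which is full for $P_1$ and null for $P_0$. It is shift-invariant $P$-a.e., so for every $n$ it is a function of $d_{n+1},d_{n+2},\dots$. Since $X_i$ is a function of $d_{i+1},\dots,d_n$ and $X_n$ for $i\le n$, the chain rule and \eqref{eq:markov} give
\begin{align*}
H(d_1,\dots,d_n\,|\,X_n)&\le\sum_{i=1}^nH(d_i\,|\,X_i)\le nh\\
&=H(d_1,\dots,d_n\,|\,d_{n+1},d_{n+2},\dots)\le H(d_1,\dots,d_n\,|\,X_n,\epsilon).
\end{align*}
Thus $\epsilon$ and $(d_1,\dots,d_n)$ are conditionally independent given $X_n$. By stationarity,
\[
H(\epsilon\,|\,X_0)=H(\epsilon\,|\,X_n)=H(\epsilon\,|\,X_n,d_1,\dots,d_n)\le H(\epsilon\,|\,d_1,\dots,d_n)\to0 .
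\]
So $\epsilon$ is a function of $X_0$, which means that $\pi P_0\perp\pi P_1$.
\end{proof}

\section{Construction of the examples}\label{sec:examples}

Both examples are built on a compact group rotation. The maps are first defined on a small set and then extended by the following lemma.

\begin{lem}\label{lem:whitney}
Let $\mu,\nu$ be finite measures on $\R$, and let $0\ne\sigma\le\mu$ be carried by a bounded set $F$. Let $u>0$, and let $g:F\to\R$ satisfy $g(x)-g(x')=o(|x-x'|)$ uniformly as $|x-x'|\to0$. Suppose that $f_0(x)=ux+g(x)$ satisfies $f_0\sigma\le\nu$.

Then there are a $C^1$ diffeomorphism $f$ of $\R$ and a set $E$ with $\nu(E)>0$, such that $(f\mu)|_E$ is equivalent to $\nu|_E$ and $f'=u$ on $f^{-1}E$. If $g(x)-g(x')=O(|x-x'|^n)$ for every $n$, then $f$ can be taken of class $C^\infty$.
\end{lem}

\begin{proof}
The function $g$ extends to $\overline F$ with the same estimates. They say that $g$, with all derivatives prescribed to be zero, is a Whitney jet of order $1$, respectively $\infty$. By Whitney's extension theorem \cite{Wh}, $g$ extends to a $C^1$, respectively $C^\infty$, function on $\R$ with $g'=0$ on $\overline F$.

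Choose a compact interval $I$ with $\sigma(I)>0$ on which $f_0'>0$, and extend $f_0|_I$ to a diffeomorphism $f$ of the same class. Let $A=\{x\in\overline F\cap I:\frac{d\sigma}{d\mu}(x)>0\}$. Then $\mu|_A$ is equivalent to $\sigma|_I$, so $f(\mu|_A)\ll\nu$. Let $E$ be the part of $f(A)$ on which the density of $f(\mu|_A)$ with respect to $\nu$ is positive.
\end{proof}

\subsection{Arbitrary slopes in zero entropy}

We add up sparse periodic trains of short digit blocks. The values of the blocks in each train run through a large box in a multiplicative group. Shifting a train then multiplies most of its blocks by a common factor.

\begin{proof}[Proof of Theorem \ref{thm:example}]
\emph{The measure.} Let $p_1<p_2<\cdots$ be the primes not dividing $a$. Put $\ell_0=0$. For $j=1,2,\dots$ make the following choices, with all the primes $q_{j,i}$ and $\ell_j$ distinct.
\begin{itemize}
\item Choose primes $q_{j,1},\dots,q_{j,j}\ge3j^28^j$, with product $m_j$. For $k\in\Z/m_j\Z$ let $k_i\in[0,q_{j,i})$ be its residue modulo $q_{j,i}$, and put $v_j(k)=\prod_{i\le j}p_i^{k_i}$. The integers $v_j(k)$ are distinct and coprime to $a$.
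\item Choose $w_j\in\N$ with $2a^{-w_j}\max_kv_j(k)\le8^{-j}a^{-j\ell_{j-1}}$.
\item Choose a prime $\ell_j>\max\{\ell_{j-1},8^jw_j\}$, and put $L_j=\ell_jm_j$.
\end{itemize}
Let $G=\prod_j\Z/L_j\Z$, with Haar measure. The $L_j$ are pairwise coprime, so the rotation $\theta\mapsto\theta+1$ is ergodic. Each coordinate of $\theta\in G$ can be written uniquely as $\theta_j=k\ell_j-n$, with $k\in\Z/m_j\Z$ and $1\le n\le\ell_j$. Define
\begin{equation}\label{eq:zj}
z_j(\theta)=\sum_{s\ge0}v_j(k+s)\,a^{-n-s\ell_j},\qquad z=\sum_jz_j .
\end{equation}
Then $az_j(\theta)-z_j(\theta+1)$ is an integer: it is $v_j(k)$ if $n=1$, and $0$ otherwise.

Let $B_j\subseteq G$ be the set where $n\ge w_j$. Its measure is at least $1-8^{-j}$, and on it $0<z_j\le8^{-j}a^{-j\ell_{j-1}}$. By Borel--Cantelli, $z$ is finite a.e., and $z(\theta+1)=az(\theta)\bmod1$. Hence the law $\mu$ of $z\bmod1$ is $T_a$-ergodic and has entropy zero.

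On the compact set $B=\bigcap_jB_j$ the function $z$ is continuous, with values in $(0,1)$. There we have, for all $j$ and $S\ge0$,
\begin{equation}\label{eq:tails}
\sum_{s\ge S}v_j(k+s)\,a^{-n-s\ell_j}\le\tfrac18a^{-S\ell_j},\qquad\sum_{i>j}z_i\le\tfrac18a^{-j\ell_j}.
\end{equation}
Suppose that $\theta,\theta'\in B$ first differ in coordinate $j$. The terms with $s=0$ in $z_j(\theta)$ and $z_j(\theta')$ are integer multiples of $a^{-\ell_j}$. They are different, because the $v_j(k)$ are distinct and coprime to $a$. So \eqref{eq:tails} gives
\begin{equation}\label{eq:separation}
|z(\theta)-z(\theta')|\ge\tfrac12a^{-\ell_j}.
\end{equation}
In particular $z$ is injective on $B$, which has positive measure. Thus $\mu$ is not purely atomic, and by ergodicity it has no atoms.

\emph{The symmetries.} Let $C$ be the set of $\theta\in B$ such that, in every coordinate $j$, we have $j\le k_i\le q_{j,i}-2j$ for all $i\le j$. This set is compact, and its measure is at least $1-2\sum_j8^{-j}>0$.

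Given $u>0$, let $r_j=\prod_{i\le j}p_i^{e_{j,i}}$ be a number closest to $u$ among those with integer exponents $|e_{j,i}|\le j$. The $p_i$ generate a dense subgroup of $(0,\infty)$, so $r_j\to u$. If $u$ is a ratio of integers coprime to $a$, then $r_j=u$ for large $j$. Choose $e_j\in\Z/m_j\Z$ with $e_j\equiv e_{j,i}\pmod{q_{j,i}}$ for all $i\le j$, and let $\alpha=(e_j\ell_j)_j\in G$.

Adding $\alpha$ replaces $k$ by $k+e_j$ in coordinate $j$ and leaves $n$ unchanged, so it preserves $B$. For $\theta\in C$ and $0\le s<j$, no residue wraps around, and so $v_j(k+e_j+s)=r_jv_j(k+s)$. By \eqref{eq:tails},
\begin{equation}\label{eq:multiply}
z_j(\theta+\alpha)=r_jz_j(\theta)+O(a^{-j\ell_j})\qquad(\theta\in C).
\end{equation}
Here and in the next display the constants depend only on $u$.

Define $g$ on $F=z(C)$ by $g(z(\theta))=z(\theta+\alpha)-uz(\theta)$. Let $x=z(\theta)$ and $x'=z(\theta')$, where $\theta,\theta'\in C$ first differ in coordinate $j$. The contributions of the earlier coordinates cancel, so \eqref{eq:tails}, \eqref{eq:multiply} and \eqref{eq:separation} give
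\[
g(x)-g(x')-(r_j-u)(x-x')=O(a^{-j\ell_j})=O\big((2|x-x'|)^j\big).
\]
By \eqref{eq:separation}, $j\to\infty$ as $|x-x'|\to0$. Hence $g(x)-g(x')=o(|x-x'|)$ uniformly. If $r_j=u$ for large $j$, then $g(x)-g(x')$ is eventually smaller than any fixed power of $|x-x'|$.

Let $\sigma$ be the image under $z$ of Haar measure restricted to $C$. Its image under $x\mapsto ux+g(x)$ is the image under $z$ of Haar measure restricted to $C+\alpha$. Both measures are at most $\mu$. Lemma \ref{lem:whitney} with $\nu=\mu$ completes the proof.
\end{proof}

\subsection{Smoothly related measures with no algebraic relation}

The same rotation shows that the assumption of completely positive entropy cannot be removed from Theorem \ref{thm:structure}(2).

\begin{prop}\label{prop:incommensurable}
There are $T_6$-ergodic measures $\mu,\nu$ of entropy $\log2$, and a $C^\infty$ diffeomorphism $f$ with $f\mu\not\perp\nu$, such that $T_p\mu\ne T_q\nu$ for all non-zero integers $p,q$.
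\end{prop}

\begin{proof}
Carry out the construction above with $a=2$, and let $\zeta_n(\theta)$ be the $n$-th binary digit of $z(\theta)\bmod1$. Let $\beta=(\beta_n)$ be independent fair bits, independent of $\theta$. For $J\subseteq\N$, let $\epsilon_J(\theta)$ be $1$ if $\theta_j=0$ for some $j\in J$, and $0$ otherwise. Let $\mu_J$ be the law of
\[
x_J(\theta,\beta)=\sum_{n\ge1}\big(2\zeta_n(\theta)+\beta_n+\epsilon_J(\theta+n)\big)6^{-n}.
\]
The digit process is a factor of the product of an ergodic rotation and a Bernoulli shift, and together with $\theta$ it determines $\beta$. So $\mu_J$ is $T_6$-ergodic of entropy $\log2$. Put $\mu=\mu_\emptyset$.

Suppose that $\theta,\theta'\in C$ first differ in coordinate $j$. By \eqref{eq:separation}, $\zeta_n(\theta)\ne\zeta_n(\theta')$ for some $n\le\ell_j+1$. The digits of $x_\emptyset$ lie in $\{0,1,2,3\}$ and determine the $\zeta_n$, so
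\[
|x_\emptyset(\theta,\beta)-x_\emptyset(\theta',\beta')|\ge6^{-\ell_j-2}.
\]
On the other hand, by the definition of $C$, neither $\theta_i+n$ nor $\theta'_i+n$ vanishes when $i\ge j$ and $1\le n\le2j\ell_j$. The difference $x_J-x_\emptyset$ depends only on $\theta$, and so its values at $\theta$ and $\theta'$ differ by at most $6^{-2j\ell_j}$. Thus for $\theta\in C$ we have $x_J=x_\emptyset+g(x_\emptyset)$, where $g(x)-g(x')=O(|x-x'|^n)$ for every $n$. Lemma \ref{lem:whitney} with $u=1$ gives a $C^\infty$ diffeomorphism $f$ with $f\mu\not\perp\mu_J$.

There are uncountably many different $\mu_J$. Indeed, the mean digit is a constant minus $\prod_{j\in J}(1-1/L_j)$, so it increases strictly with $J$, and there is an uncountable chain of subsets of $\N$.

For given $p,q$, however, at most $|q|$ ergodic measures $\nu$ satisfy $T_q\nu=T_p\mu$. To see this, note that each is dominated by the sum of the images of $T_p\mu$ under the inverse branches of $T_q$. That sum has mass $|q|$, and distinct ergodic measures are mutually singular. Hence $\nu=\mu_J$ has the required property for some $J$.
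\end{proof}

\end{document}
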